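\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\To}{\longrightarrow}

\begin{document}

\title[Function spaces on finite products]{Function spaces on finite products that do not embed into each other}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be the ball of a nonseparable Hilbert space in its weak
topology. We show that if $C(X_0\times\cdots\times X_n)$ embeds
isomorphically into $C(B^n)$, then some $X_i$ is exhausted by
removing its open metrizable subsets finitely many times. Hence
the Banach spaces $C(B^n)$ are pairwise nonisomorphic, which solves
a problem of Avil\'es and Kalenda. We also prove an isomorphic
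version of Marde\v{s}i\'c's conjecture on products of compact lines.
\end{abstract}

\maketitle

\section{Introduction}

This paper is motivated by problems from \cite{AK}, \cite{Kor} and
\cite{Ple}, which ask whether certain obstructions to continuous
surjections between compact spaces are also obstructions to
isomorphic embeddings between their spaces of continuous functions.
We say that $C(X)$ \emph{embeds} into $C(Z)$, with distortion at
most $D$, if there is a linear map $T:C(X)\To C(Z)$ with
$\|f\|\leq\|Tf\|\leq D\|f\|$ for all $f$. A continuous surjection
$Z\To X$ induces an embedding with $D=1$.

The first problem concerns the space
$$B=B(\Gamma)=\Big\{x\in[-1,1]^\Gamma:\sum_{\gamma\in\Gamma}|x(\gamma)|\leq 1\Big\},$$
where $\Gamma$ is uncountable. It is homeomorphic to the ball of
$\ell_2(\Gamma)$ in the weak topology. Avil\'es
\cite[Theorem~1]{Av} proved that $B^n$ cannot be mapped continuously
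onto a product of $n+1$ nonmetrizable spaces. Avil\'es and Kalenda
\cite[Section~2]{AK} deduced that $C(B^{n+1})$ cannot be placed in
$C(B^n)$ by means of averaging operators or regular extension
operators, and asked whether these Banach spaces are nevertheless
isomorphic. Some of the topological problems of \cite{AK} were
recently solved in \cite{Av26}, but we know of no progress on this one.

For a compact space $X$, put $X^{[0]}=X$, and let $X^{[j+1]}$ be the
set of points of $X^{[j]}$ which have no metrizable neighborhood in
$X^{[j]}$. We say that $X$ has \emph{finite $M$-height} if
$X^{[j]}=\emptyset$ for some $j<\omega$, cf.\ \cite{AKr}. The
metrizable compacta are those with $X^{[1]}=\emptyset$. Similarly,
$X$ has \emph{finite height} if its Cantor--Bendixson derivative
$X^{(j)}$ is empty for some $j<\omega$.

\begin{thm}\label{ball}
Let $X_0,\ldots,X_n$ be compact spaces such that
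$C(X_0\times\cdots\times X_n)$ embeds into $C(B^n)$. Then some $X_i$
has finite $M$-height. If the distortion is less than $3/2$, then
some $X_i$ is metrizable.
\end{thm}

The theorem of Avil\'es follows from the case $D=1$. When the
distortion is arbitrary, all factors can have $M$-height as large a
finite number as we wish (Remark~\ref{sharp}), so the first
conclusion cannot be improved in this respect.

Let $A(\kappa)$ be the one-point compactification of a discrete set
of size $\kappa$, let
$\sigma_k(\kappa)=\{x\subset\kappa:|x|\leq k\}\subset 2^\kappa$, and
let $P(K)$ be the space of Radon probability measures on $K$.

\begin{cor}\label{ballcor}
Let $\kappa$ be uncountable, $n<m\leq\omega$ and $2\leq k<\omega$.
None of the spaces
$$C(B(\kappa)^m),\quad C(A(\kappa)^\omega),\quad
C(P(A(\kappa)^k)),\quad C(P(\sigma_k(\kappa)))$$
embeds into $C(B^n)$.
\end{cor}

This gives negative answers to \cite[Problem~5]{AK} and, for all
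finite powers, to \cite[Problem~8]{AK}, which asks whether some
$C(B(\kappa)^n)$ is isomorphic to $C(A(\kappa)^\omega)$.

The second problem concerns compact lines, that is, linearly ordered
compact spaces. Marde\v{s}i\'c \cite{Mar} conjectured that if a
product of $n$ compact lines maps onto a product of $n+1$ infinite
compacta, then two of the latter are metrizable. Avil\'es
\cite[Theorem~4]{Av} obtained two separable factors, and the full
conjecture was proved by Mart\'inez-Cervantes and Plebanek \cite{MCP}.
We prove its counterpart for isomorphic embeddings.

\begin{thm}\label{lines}
Let $L_1,\ldots,L_n$ be compact lines and let $X_0,\ldots,X_n$ be
compact spaces of infinite height. If $C(X_0\times\cdots\times X_n)$
embeds into $C(L_1\times\cdots\times L_n)$, then at least two of the
$X_i$ have finite $M$-height. If moreover the $X_i$ are compact
lines, then at least two of them are metrizable.
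\end{thm}

\begin{cor}\label{linescor}
Let $K_1,\ldots,K_m,L_1,\ldots,L_n$ be compact lines. If
$C(\prod_1^m K_i)$ embeds into $C(\prod_1^n L_j)$, then there are at
least as many nonmetrizable factors among the $L_j$ as among the $K_i$.
\end{cor}

Michalak \cite{Mic} had distinguished the function spaces on products
of different numbers of nonmetrizable separable lines, and Korpalski
\cite{Kor} did so for lines of uncountable character. The general
case, which includes Aronszajn and Suslin lines, is left open in
\cite{Kor}. Corollary~\ref{linescor} settles it for isomorphisms and
for embeddings.

The third problem is what an arbitrary embedding says about the
underlying compacta. Plebanek proved the following statement for
surjective isomorphisms \cite[Theorem~6.1]{Ple} and for positive
embeddings \cite{PlePos}. We show that neither assumption is needed,
and the proof provides the main tool for the two theorems above.

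\begin{thm}\label{pibase}
If $C(X)$ embeds into $C(Z)$, then $X$ has a $\pi$-base of open sets
whose closures are continuous images of closed subsets of $Z$.
\end{thm}

\section{Representation of points}\label{secrep}

Compact spaces are Hausdorff and functions are real-valued. The
factors of a product are nonempty, and $n\geq1$ is finite. Given an
embedding $T:C(X)\To C(Z)$ of distortion at most $D$, we write
$\mu_z=T^\ast\delta_z$ for $z\in Z$. Thus $\mu_z(f)=Tf(z)$ and
$\|\mu_z\|\leq D$. We fix such a $T$ in this section.

\begin{defn}
Let $u:X\To[0,1]$ be continuous. We say that $z\in Z$
\emph{represents $x\in X$ through $u$} if $|Tu(z)|\geq\frac12$ and
$$|T(uf)(z)-f(x)\,Tu(z)|\leq\tfrac18\|f\|\quad\text{for all }f\in C(X).$$
\end{defn}

The next proof uses sums of nested bump functions, a device familiar
from the study of Cantor--Bendixson height under isomorphisms, see
for instance \cite{RS}.

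\begin{lem}\label{local}
Let $F_0,F_1,\ldots$ be nonempty subsets of $X$. There exist
$j\geq1$, an open set $U\subset X$ which meets $F_j$, and a
continuous $u:X\To[0,1]$ such that every $x\in U\cap F_{j-1}$ is
represented through $u$ by some point of $Z$.
\end{lem}

Proof: Suppose not, and fix an integer $r>64D^2$. We construct, for
$j=r,r-1,\ldots,0$, an open set $U_j$ meeting $F_j$ and a continuous
$u_j:X\To[0,1]$ equal to $1$ on $U_j$, in such a way that for
$j\geq1$ we have $u_{j-1}\leq u_j$ and
\begin{equation}\label{ring}
|Tu_j(z)|\geq\tfrac12\quad\Longrightarrow\quad
|\mu_z|(u_j-u_{j-1})>\tfrac1{32}.
\end{equation}
Start with $U_r=X$ and $u_r=1$. Given $U_j$ and $u_j$, pick
$x\in U_j\cap F_{j-1}$ which is not represented through $u_j$. For
each $z$ in the compact set $\{|Tu_j|\geq\frac12\}$ there is $f$
with $\|f\|\leq1$ and
$$\big|\mu_z\big((f-f(x))u_j\big)\big|>\tfrac18.$$
This is an open condition on $z$, so all these $f$ can be taken from
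one finite set $\Phi$. Let $V\subset U_j$ be a neighborhood of $x$ on
which $|f-f(x)|\leq\frac1{16D}$ for all $f\in\Phi$. Choose $u_{j-1}$
vanishing outside $V$ and equal to $1$ on an open neighborhood
$U_{j-1}$ of $x$. Writing $u_j=u_{j-1}+(u_j-u_{j-1})$ we get, for
$z$ and $f\in\Phi$ as above,
$$\tfrac18<\tfrac1{16}+2|\mu_z|(u_j-u_{j-1}),$$
which is (\ref{ring}).

For each $z\in Z$ we have $\sum_{j=1}^r|\mu_z|(u_j-u_{j-1})\leq D$.
By (\ref{ring}), at most $32D$ indices $j\geq1$ satisfy
$|Tu_j(z)|\geq\frac12$. The function $w=u_1+\cdots+u_r$ equals $r$
on $U_0$, so
$$r\leq\|Tw\|\leq\frac r2+32D^2,$$
contrary to the choice of $r$.$\qed$

\begin{prop}\label{image}
In Lemma~\ref{local}, every closed subset of
$\overline{U\cap F_{j-1}}$ is a continuous image of a closed subset
of $Z$.
\end{prop}

Proof: The set $G$ of pairs $(z,x)$ such that $z$ represents $x$
through $u$ is closed in $Z\times X$. Suppose that
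$(z,x),(z,x')\in G$ with $x\neq x'$. Taking $f$ of norm one with
$f(x)=1$ and $f(x')=-1$, we obtain $2|Tu(z)|\leq\frac14$, which is
false. So $G$ is the graph of a continuous map defined on a closed
subset of $Z$. Its range is closed and contains $U\cap F_{j-1}$, and
it remains to restrict this map.$\qed$

\medskip

Theorem~\ref{pibase} follows by taking all the $F_j$ equal to a given
nonempty open set.

\section{Thin families}

Proposition~\ref{image} is not enough for Theorem~\ref{ball}, because
$B^{n+1}$ is homeomorphic to a closed subset of $B$. We shall work
with open sets instead. The difficulty is that an embedding turns a
disjoint family into a family of bounded order, which may have no two
disjoint members. We show that in $B^n$ this loss is compensated by
iteration.

Families are indexed by $\omega_1$, and we reindex after passing to
an uncountable subfamily. A family is a \emph{$q$-point family} if
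each point belongs to its members for at most $q$ indices. The least
such $q$ is the \emph{order} of the family.

In this section $Z=B^n$. For $z=(z_1,\ldots,z_n)\in Z$ and
$R\subset\Gamma$ put
$$\|z_i\|_R=\sum_{\gamma\in R}|z_i(\gamma)|,\qquad
P(z,R)=\prod_{i=1}^n(1-\|z_i\|_R).$$
The set $Z^\circ=\{z:\|z_i\|_\Gamma<1\text{ for all }i\}$ is dense in
$Z$. For $z\in Z^\circ$ and disjoint $R,E\subset\Gamma$ we have
\begin{equation}\label{ratio}
\frac{P(z,R\cup E)}{P(z,R)}=\prod_{i=1}^n\Big(1-\frac{\|z_i\|_E}{1-\|z_i\|_R}\Big).
\end{equation}
This ratio does not increase if $R$ is enlarged and kept disjoint
from $E$.

\begin{defn}
A family $(W_\xi)$ of open subsets of $Z$ is \emph{$\theta$-thin} if
there are a finite set $R\subset\Gamma$ and pairwise disjoint finite
sets $E_\xi\subset\Gamma\setminus R$ such that
$$P(z,R\cup E_\xi)<\theta P(z,R)\quad\text{for all }z\in W_\xi\cap Z^\circ.$$
It is \emph{heavy} if there are such sets $R$, $E_\xi$ with the
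property that for every $z\in W_\xi\cap Z^\circ$ there is $i$ with
$\|z_i\|_{E_\xi}>\frac12(1-\|z_i\|_R)$.
\end{defn}

By (\ref{ratio}), a $\theta$-thin family with $\theta\leq2^{-n}$ is
heavy. Lemma~\ref{heavy} and the case $q=1$ of Lemma~\ref{onestep}
are a form of the $\Delta$-system argument of \cite[Section~3]{Av}.

\begin{lem}\label{heavy}
If $(W^s_\xi)_\xi$, $s=0,\ldots,n$, are heavy families, then there
are $\xi_0,\ldots,\xi_n$ with
$W^0_{\xi_0}\cap\cdots\cap W^n_{\xi_n}=\emptyset$.
\end{lem}

Proof: Let $R^s$, $E^s_\xi$ be witnesses and $R=\bigcup_sR^s$. Choose
the $\xi_s$ so that the sets $E^s=E^s_{\xi_s}$ are disjoint from $R$
and from each other. If the intersection is nonempty, it contains
some $z\in Z^\circ$. For each $s$ there is $i\in\{1,\ldots,n\}$ with
$\|z_i\|_{E^s}>\frac12(1-\|z_i\|_R)$. Two values of $s$ share the
same $i$, and then $\|z_i\|_\Gamma>1$.$\qed$

\begin{lem}\label{onestep}
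Let $(O_\xi)$ be a $q$-point family of open subsets of $Z$, and let
$A_\xi\subset O_\xi$ be compact. After passing to an uncountable
subfamily, there is a $\frac q{q+1}$-thin family $(W_\xi)$ with
$A_\xi\subset W_\xi$. If $q=1$, it can be taken heavy.
\end{lem}

Proof: Choose $W_\xi$ with $A_\xi\subset W_\xi\subset O_\xi$ to be a
finite union of sets, each defined by finitely many conditions
$a<z_i(\gamma)<b$ with $a,b$ rational. Let $H_\xi$ be the finite set
of the $\gamma$ that occur. We may assume that the $H_\xi$ form a
$\Delta$-system with root $R$. Enumerate each
$E_\xi=H_\xi\setminus R$. There are only countably many patterns of
conditions, so we may also assume that all $E_\xi$ have the same
size, and that the bijection $H_\xi\To H_\eta$ which fixes $R$ and
respects the enumerations carries the definition of $W_\xi$ to that
of $W_\eta$.

Let $z\in W_\xi$, and suppose that
$\|z_i\|_R+(q+1)\|z_i\|_{E_\xi}\leq1$ for all $i$. Define $z'$ to be
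equal to $z$ on $R$, to a copy of $z|_{E_\xi}$ on each of $q+1$ sets
$E_\eta$, and to zero elsewhere. Then $z'\in Z$, and $z'$ belongs to
$W_\eta$ for $q+1$ indices $\eta$, which is impossible. So there is
$i$ with $\|z_i\|_{E_\xi}>\frac1{q+1}(1-\|z_i\|_R)$. Both assertions
follow, the first by (\ref{ratio}).$\qed$

\begin{lem}\label{iterate}
Let $(W_\xi)$ be $\theta$-thin and, for each $\xi$, let
$(W_{\xi\eta})_\eta$ be $\theta'$-thin. Then there are indices
$\eta(\xi)$ such that an uncountable subfamily of
$(W_\xi\cap W_{\xi\eta(\xi)})_\xi$ is $\theta\theta'$-thin.
\end{lem}

Proof: Let $R,E_\xi$ and $R_\xi,E_{\xi\eta}$ be witnesses, and put
$Q_\xi=R\cup E_\xi\cup R_\xi$. Choose $\eta(\xi)$ recursively so that
$E'_\xi=E_{\xi\eta(\xi)}$ is disjoint from $Q_\xi$ and from all
earlier $E'_\zeta$. We may assume that the sets
$H_\xi=Q_\xi\cup E'_\xi$ form a $\Delta$-system, with root
$R'\supset R$. After discarding finitely many indices, $R'$ is
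disjoint from every $E_\xi\cup E'_\xi$. Then
$R'\cup E_\xi\subset Q_\xi$. For
$z\in W_\xi\cap W_{\xi\eta(\xi)}\cap Z^\circ$, the monotonicity of
(\ref{ratio}) gives
$$P(z,H_\xi)<\theta'P(z,Q_\xi)\leq\theta'P(z,R'\cup E_\xi)<\theta\theta'P(z,R').$$
So $R'$ and the sets $H_\xi\setminus R'$ are the required
witnesses.$\qed$

\section{The euclidean ball}

A compact space is \emph{uniform Eberlein} if it is homeomorphic to a
subset of some $B(\Lambda)$. Clearly $B^n$ is such a space. We use
two classical facts: this class is closed under continuous images
\cite{BRW}, and each nonmetrizable member of it contains an
uncountable disjoint family of nonempty open sets \cite{Ros}. The
following consequence is well known.

\begin{lem}\label{uec}
If $C(X)$ embeds into $C(Z)$ and $Z$ is uniform Eberlein, then so is
$X$.
\end{lem}

Proof: Assume $Z\subset B(\Lambda)$. Send a measure $\nu$ in the dual
ball of $C(Z)$ to the family of numbers
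$2^{-k-1}\int z(\gamma_1)\cdots z(\gamma_k)\,d\nu(z)$, indexed by
the finite sequences in $\Lambda$. This map is weak$^\ast$
continuous, takes values in $B(\Lambda^{<\omega})$, and is injective
by the Stone--Weierstrass theorem. So the dual ball is uniform
Eberlein. Its image under $T^\ast$ contains $\{\delta_x:x\in X\}$ by
the Hahn--Banach theorem.$\qed$

\medskip

To iterate Lemma~\ref{onestep} we need nested families whose order
does not grow with the depth. For a closed set $F\subset X$, let
$d_mF$ be the closed set of all $x\in X$ such that every neighborhood
of $x$ contains an uncountable $m$-point family of open subsets of
$X$, each of which meets $F$. This operation is monotone in $F$ and
in $m$. We write $d_m^j$ for its $j$-th iterate, always computed in
$X$.

\begin{lem}\label{order}
If $X$ is uniform Eberlein and has infinite $M$-height, then there is
$m$ such that $d_m^jX\neq\emptyset$ for all $j<\omega$.
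\end{lem}

Proof: Assume $X\subset B(\Lambda)$. We distinguish two cases.

Case 1: There is $m$ such that every uncountable family of open
$F_\sigma$ subsets of $X$ of finite order has an uncountable
$m$-point subfamily. We check by induction that
$X^{[j]}\subset d_m^jX$. Let $V$ be an open $F_\sigma$ neighborhood of
a point of $X^{[j+1]}$. Since $V\cap X^{[j]}$ is not metrizable, it
is not supported by countably many coordinates. So there is
$\delta>0$ such that $\{y\in V:|y(\gamma)|>\delta\}$ meets $X^{[j]}$
for uncountably many $\gamma$. These sets form a family of order at
most $1/\delta$, and we pass to an uncountable $m$-point subfamily.

Case 2: There is no such $m$. We show that $d_1^jX\neq\emptyset$ for
any given $j$. Take a family of open $F_\sigma$ sets of finite order
with no uncountable $2^j$-point subfamily, and pass to an uncountable
subfamily $(O_\xi)$ of least possible order $p$. Then $p>2^j$, and
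every uncountable subfamily has $p$ members with a common point.
Write $O_\xi$ as an increasing union of compact sets $C_{\xi,l}$,
$l<\omega$. For a finite set $a\subset\omega_1$ put
$O_a=\bigcap_{\xi\in a}O_\xi$ and $C_{a,l}=\bigcap_{\xi\in a}C_{\xi,l}$,
both equal to $X$ if $a=\emptyset$. By downward recursion on $|a|$,
call $a$ \emph{$l$-extendable} if either $|a|=p$ and
$C_{a,l}\neq\emptyset$, or $|a|<p$ and $a\cup\{\xi\}$ is
$l$-extendable for uncountably many $\xi\notin a$.

The empty set is $l$-extendable for some $l$. Otherwise, avoiding
countably many indices at each step, we could build recursively an
uncountable set of indices no subset of which is $l$-extendable for
any $l$. Every $p$-element subset $a$ of it would have
$O_a=\emptyset$, a contradiction. We fix such an $l$ and drop it from
the notation.

We claim that $C_a$ meets $d_1^tX$ whenever $a$ is extendable and
$p-|a|\geq2^t-1$. For $a=\emptyset$ and $t=j$ this finishes the
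proof. Enlarging $a$, we may assume that $p-|a|=2^t-1$, and then the
case $t=0$ is clear. If $t\geq1$, choose recursively pairwise
disjoint sets $b_\alpha$, $\alpha<\omega_1$, of size $2^{t-1}$ and
disjoint from $a$, such that each $a\cup b_\alpha$ is extendable. By
induction there are points
$x_\alpha\in C_{a\cup b_\alpha}\cap d_1^{t-1}X$. The open sets
$O_{a\cup b_\alpha}$ are pairwise disjoint, because $|a|+2^t>p$.
Hence any complete accumulation point of the $x_\alpha$ belongs to
$C_a\cap d_1^tX$.$\qed$

\medskip

Proof of Theorem~\ref{ball}: Let $X=X_0\times\cdots\times X_n$, with
projections $\pi_s$, and let $T:C(X)\To C(B^n)$ be an embedding of
distortion at most $D$. By Lemma~\ref{uec}, each $X_s$ is uniform
Eberlein. Suppose that all of them have infinite $M$-height, and take
$m$ as in Lemma~\ref{order} for all of them at once. Fix an integer
$q\geq4Dm$, put $\theta=\frac q{q+1}$, and choose $k$ with
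$\theta^k\leq2^{-n}$.

Apply Lemma~\ref{local} to the sets $F_j=\prod_sd_m^{jk}X_s$ to get
$j$, $U$ and $u$. Shrinking $U$, we may assume that it is a product
of open sets $U_s\subset X_s$. Put $G_s=d_m^{(j-1)k}X_s$, so that
$U_s$ meets $d_m^kG_s$. For each $x\in\prod_s(U_s\cap G_s)$ choose
$z(x)\in B^n$ which represents $x$ through $u$. For
$a\in U_s\cap G_s$ let
$$Z_s(a)=\{z(x):x_s=a\}.$$

\emph{Claim}: If $t\geq1$ and an open set $V\subset U_s$ meets
$d_m^tG_s$, then there is a $\theta^t$-thin family each of whose
members contains $Z_s(a)$ for some $a\in V\cap G_s$.

Proof of the claim: Let $(V_\xi)$ be an $m$-point family of open
subsets of $V$ that meet $d_m^{t-1}G_s$. Choose continuous functions
$f_\xi:X_s\To[0,1]$ vanishing outside $V_\xi$ and equal to $1$ on an
open set $V'_\xi$ which meets $d_m^{t-1}G_s$. Let
$g_\xi=T(u\cdot(f_\xi\circ\pi_s))$. Every finite sum $\sum\pm f_\xi$
has norm at most $m$, so $\sum_\xi|g_\xi|\leq Dm$ pointwise. Therefore
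the sets $O_\xi=\{|g_\xi|>\frac14\}$ form a $q$-point family. By the
definition of representation, the compact set
$A_\xi=\{|g_\xi|\geq\frac38\}$ contains $Z_s(a)$ for every
$a\in V'_\xi\cap G_s$. After passing to a subfamily,
Lemma~\ref{onestep} gives a $\theta$-thin family of sets
$W_\xi\supset A_\xi$. If $t=1$ we are done. If $t>1$, induction
applied to each $V'_\xi$ gives a $\theta^{t-1}$-thin family
$(W_{\xi\eta})_\eta$. Each $W_{\xi\eta}$ contains $Z_s(a)$ for some
$a\in V'_\xi\cap G_s$, and so does $W_\xi\cap W_{\xi\eta}$. The claim
now follows from Lemma~\ref{iterate}.

Taking $V=U_s$ and $t=k$, we get for each $s$ a heavy family
$(W^s_\xi)_\xi$ and points $a^s_\xi\in U_s\cap G_s$ with
$Z_s(a^s_\xi)\subset W^s_\xi$. For every choice of
$\xi_0,\ldots,\xi_n$, the point $z(a^0_{\xi_0},\ldots,a^n_{\xi_n})$
lies in all the sets $W^s_{\xi_s}$. This contradicts
Lemma~\ref{heavy} and proves the first assertion.

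Suppose now that $D<3/2$ and that no $X_s$ is metrizable. For each
$s$ there are continuous functions $f^s_\xi:X_s\To[0,1]$,
$\xi<\omega_1$, of norm one and with disjoint supports. Put
$h^s_\xi=2f^s_\xi\circ\pi_s-1$ and
\begin{align*}
O^s_\xi&=\bigcup_{\epsilon=\pm1}\{z:\epsilon\mu_z(1)>D/3,\ \epsilon\mu_z(h^s_\xi)>D/3\},\\
A^s_\xi&=\bigcup_{\epsilon=\pm1}\{z:\epsilon\mu_z(1)\geq2-D,\ \epsilon\mu_z(h^s_\xi)\geq2-D\}.
\end{align*}
Then $A^s_\xi$ is a compact subset of the open set $O^s_\xi$. For
$\xi\neq\eta$ we have $\|1+h^s_\xi+h^s_\eta\|\leq1$, so
$O^s_\xi\cap O^s_\eta=\emptyset$. By Lemmas~\ref{onestep} and
\ref{heavy}, some intersection $\bigcap_sA^s_{\xi_s}$ is empty.

On the other hand, $f=\prod_sf^s_{\xi_s}\circ\pi_s$ has norm one, so
$\epsilon\mu_z(f)\geq1$ for some $z$ and some sign $\epsilon$. Then
$|\mu_z|(1-f)\leq D-1$. If $h$ is $1$ or one of the $h^s_{\xi_s}$,
then $|h-f|\leq1-f$, and hence $\epsilon\mu_z(h)\geq2-D$. Thus
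$z\in\bigcap_sA^s_{\xi_s}$, a contradiction.$\qed$

\medskip

Proof of Corollary~\ref{ballcor}: If $X$ is $B(\kappa)$ or
$A(\kappa)^\omega$, then every nonempty open subset of $X$ contains a
copy of $A(\kappa)$, so $X^{[1]}=X$. Both $B(\kappa)^m$ and
$A(\kappa)^\omega$ map onto $X^{n+1}$ for one of these $X$, and
Theorem~\ref{ball} applies. If $K$ is $A(\kappa)^k$ or
$\sigma_k(\kappa)$, then $K$ has $n+1$ disjoint clopen subsets with
uncountably many isolated points each. By \cite[Section~4]{Av}, this
implies that $P(K)$ maps continuously onto $B(\omega_1)^{n+1}$.$\qed$

\section{Linearly ordered spaces}

In this section $Z=L_1\times\cdots\times L_n$ is a product of compact
lines. A \emph{grid} consists of a finite partition of each $L_i$
into intervals, and its \emph{cells} are the products of these
intervals. A function on $Z$ is \emph{$(N,\varepsilon)$-simple} if it
has oscillation at most $\varepsilon$ on each cell of some grid with
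at most $N$ intervals on each axis. By compactness, for every
$g\in C(Z)$ and $\varepsilon>0$ there is $N$ such that $g$ is
$(N,\varepsilon)$-simple.

The next lemma and its counting argument are due to
Mart\'inez-Cervantes and Plebanek \cite{MCP}, who work with their
notion of free dimension. We include a direct proof of the form we
need.

\begin{lem}\label{count}
If a closed set $H\subset Z$ maps continuously onto
$Y_0\times\cdots\times Y_n$, and $Y_1,\ldots,Y_n$ are nonmetrizable,
then $Y_0$ is finite.
\end{lem}

Proof: For $f\in C(Y_s)$, let $\tilde f\in C(Z)$ be an extension of
the function that $f$ induces on $H$. Fix $s\geq1$. Countably many
continuous functions cannot separate the points of $Y_s$. So we can
choose recursively $x_\xi,y_\xi\in Y_s$ and $f_\xi\in C(Y_s)$,
$\xi<\omega_1$, with $f_\xi(x_\xi)=0$, $f_\xi(y_\xi)=1$, and
$f_\xi(x_\eta)=f_\xi(y_\eta)$ for $\xi<\eta$. There is $N$ such that
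infinitely many $\tilde f_\xi$ are $(N,\frac13)$-simple. By Ramsey's
theorem, on an infinite set of these indices we have either
$f_\xi(x_\eta)\geq\frac12$ for all $\xi<\eta$, or
$f_\xi(x_\eta)<\frac12$ for all $\xi<\eta$. Put $p_\xi=x_\xi$ in the
first case and $p_\xi=y_\xi$ in the second. Then
$|f_\xi(p_\xi)-f_\xi(p_\eta)|\geq\frac12$ for $\xi<\eta$ in this set.
We may take the same $N$ for all $s\geq1$.

Suppose that $Y_0$ has $q$ distinct points. Let $g\in C(Y_0)$ take
the values $1,\ldots,q$ at them, and let $\tilde g$ be
$(N_0,\frac13)$-simple. For each $s\geq1$ take $k$ of the points
$p_\xi$ and the corresponding functions. The grids of these $nk+1$
functions have a common refinement with at most $N_0+nkN$ intervals
on each axis. The chosen points form $qk^n$ points of the product,
and no two of them have preimages in the same cell. Hence
$qk^n\leq(N_0+nkN)^n$. Letting $k\to\infty$, we get
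$q\leq(nN)^n$.$\qed$

\medskip

Together with Proposition~\ref{image}, this takes care of factors of
infinite $M$-height. The next two lemmas deal with nonmetrizable
lines of finite $M$-height, such as $[0,\omega_1]$.

\begin{lem}\label{firstcountable}
A first countable compact line of finite $M$-height is metrizable.
\end{lem}

Proof: Closed subsets of a compact line are compact lines. So, by
induction, it is enough to show that a first countable compact line
$K$ is metrizable when $K^{[1]}$ is. A metrizable compact line has
only countably many pairs of consecutive points, so
$K\setminus K^{[1]}$ is a countable union of open intervals. Each of
them is locally metrizable, and $\sigma$-compact by first
countability. Thus $K$ is a countable union of metrizable compacta.
It has a countable network, and hence it is metrizable.$\qed$

\medskip

The following lemma is a variant of the derivative technique which
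originates in Semadeni's work \cite{Sem} and is applied to products
of lines in \cite{Kor}; see also \cite{Can}. Here $X$ is an arbitrary
compact space.

\begin{lem}\label{derivative}
Let $K$ be a compact line which is not first countable, and suppose
that $C(K\times X)$ embeds into $C(Z)$. If $n\geq2$, then $C(X)$
embeds into $C(Z')$ for some product $Z'$ of $n-1$ compact lines. If
$n=1$, then $C(X)$ is isomorphic to a subspace of some $c_0(\Lambda)$.
\end{lem}

Proof: Let $T$ be the embedding, of distortion at most $D$. Reversing
the order if necessary, $K$ contains a strictly increasing sequence
$(a_\alpha)_{\alpha<\omega_1}$. Choose continuous functions
$h_\alpha:K\To[0,1]$ equal to $1$ on $(\leftarrow,a_\alpha]$ and to
$0$ on $[a_{\alpha+1},\rightarrow)$. Then $h_\alpha\leq h_\beta$ for
$\alpha<\beta$. For $y\in C(X)$ put $g_\alpha=T(h_\alpha\otimes y)$.
If $\alpha_0<\cdots<\alpha_k$, every sum
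$\sum_j\pm(h_{\alpha_{j+1}}-h_{\alpha_j})$ has norm at most $1$. So
for each $z$ the function $\alpha\mapsto g_\alpha(z)$ has variation
at most $D\|y\|$, and is therefore eventually constant. Let $Sy(z)$
be its eventual value. This defines a bounded operator
$S:C(X)\To\ell_\infty(Z)$.

Claim 1: If $\|y\|=1$, then $\mathrm{dist}(Sy,C(Z))\geq\frac12$.

Suppose that $g\in C(Z)$ and $\|Sy-g\|<\delta$. For each
$\beta<\omega_1$, the open sets $\{|g_\alpha-g|<\delta\}$ with
$\alpha>\beta$ cover $Z$. So, given $r$, there are finite sets
$A_1,\ldots,A_{2r}\subset\omega_1$, each lying above the previous
one, such that for all $z$ and $j$ some $\beta_j\in A_j$ satisfies
$|g_{\beta_j}(z)-g(z)|<\delta$. Let $\alpha_j=\min A_j$. The bound on
the variation gives
$\sum_j|g_{\alpha_j}(z)-g(z)|\leq2r\delta+D$ for every $z$. The
function $\sum_{j>r}h_{\alpha_j}-\sum_{j\leq r}h_{\alpha_j}$ takes
the value $r$ at $a_{\alpha_{r+1}}$. Hence
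$$r\leq\Big\|\sum_{j>r}g_{\alpha_j}-\sum_{j\leq r}g_{\alpha_j}\Big\|\leq2r\delta+D.$$
Since $r$ is arbitrary, $\delta\geq\frac12$.

Claim 2: $Sy$ is a uniform limit of step functions, that is, of
functions constant on the cells of some grid.

Given $\varepsilon>0$, there is $N$ such that $g_\alpha$ is
$(N,\varepsilon)$-simple for uncountably many $\alpha$. Describe the
corresponding grids by $n$-tuples of nondecreasing maps
$L_i\To\{1,\ldots,N\}$. These tuples form a compact space in the
pointwise topology, so we can take a cluster point as
$\alpha\to\omega_1$. Two points in the same cell of the limit grid
share a cell for cofinally many $\alpha$. Thus $Sy$ is
$(N,\varepsilon)$-simple, and the claim follows.

Let $\hat L_i$ be the compact line obtained from $L_i$ by adding an
immediate predecessor $x^-$ to each $x$ which is a limit from the
left, and an immediate successor $x^+$ to each $x$ which is a limit
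from the right. Put $\hat Z=\prod_i\hat L_i$, and let
$\pi:\hat Z\To Z$ be the continuous surjection that replaces $x^\pm$
by $x$ in each coordinate. The set $Z$ is dense in $\hat Z$, and
every step function extends continuously to $\hat Z$. By Claim~2 we
can regard $S$ as an operator into $C(\hat Z)$.

For each $i$ and each new point $p=x^\pm$ of $\hat L_i$, define
$$J_{i,p}:C(\hat Z)\To C\Big(\prod_{j\neq i}\hat L_j\Big),\qquad
J_{i,p}\,g=g(p,\cdot)-g(x,\cdot),$$
where $p$ and $x$ occupy the $i$-th coordinate. Only finitely many of
these operators are nonzero on a given step function, and step
functions are dense in $C(\hat Z)$. So $J=(J_{i,p})$ is a bounded
operator into the $c_0$-sum $E$ of their target spaces. Changing one
coordinate at a time, we see that $|g-g(z)|\leq n\|Jg\|$ on
$\pi^{-1}(z)$, for every $z\in Z$. Since $\pi$ is closed, each $z$
has a neighborhood on whose preimage $|g-g(z)|<n\|Jg\|+\varepsilon$.
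A partition of unity now shows that
$\mathrm{dist}(g|_Z,C(Z))\leq n\|Jg\|$. By Claim~1,
$\|JSy\|\geq\|y\|/2n$, so $C(X)$ is isomorphic to a subspace of $E$.

If $n=1$, then $E=c_0(\Lambda)$. If $n\geq2$, then $E$ is a $c_0$-sum
of spaces $C(K^\gamma_1\times\cdots\times K^\gamma_{n-1})$,
$\gamma<\lambda$, where the $K^\gamma_j$ are compact lines. Let
$L'_j$ be the compact line obtained from $[0,\lambda]$ by replacing
each point $\gamma+1$ by $K^\gamma_j$. The products
$\prod_jK^\gamma_j$ are disjoint clopen subsets of
$Z'=\prod_jL'_j$, so $C(Z')$ contains $E$ isometrically.$\qed$

\begin{prop}\label{mainlines}
Suppose that $C(X_0\times\cdots\times X_n)$ embeds into $C(Z)$, and
that each of $X_1,\ldots,X_n$ either has infinite $M$-height or is a
nonmetrizable compact line. Then $X_0$ has finite height.
\end{prop}

Proof: We argue by induction on $n$. Assume that $X_0$ has infinite
height.

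Case 1: All of $X_1,\ldots,X_n$ have infinite $M$-height. Apply
Proposition~\ref{image} to the sets
$F_j=X_0^{(j)}\times X_1^{[j]}\times\cdots\times X_n^{[j]}$. Pick a
point of $U\cap F_j$ and a closed neighborhood
$V_0\times\cdots\times V_n\subset U$ of it. Then
$Y_0=V_0\cap X_0^{(j-1)}$ is infinite, and $Y_s=V_s\cap X_s^{[j-1]}$
is nonmetrizable for $s\geq1$. The product of the $Y_s$ is a
continuous image of a closed subset of $Z$, contrary to
Lemma~\ref{count}.

Case 2: One of them, say $X_n$, has finite $M$-height. Then $X_n$ is
a nonmetrizable compact line, which is not first countable by
Lemma~\ref{firstcountable}. If $n\geq2$, Lemma~\ref{derivative} and
the inductive hypothesis give a contradiction. If $n=1$, the same
lemma shows that $C(X_0)$ embeds into some $C(A(\kappa))$. Apply
Proposition~\ref{image} to this embedding with $F_j=X_0^{(2j)}$. We
find a continuous image of a closed subset of $A(\kappa)$ whose
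second derivative is nonempty. This is impossible, since such an
image has at most one nonisolated point.$\qed$

\medskip

Proof of Theorem~\ref{lines}: If either assertion failed, we could
reorder the factors so that $X_1,\ldots,X_n$ satisfy the hypothesis
of Proposition~\ref{mainlines}. Then $X_0$ would have finite
height.$\qed$

\medskip

Proof of Corollary~\ref{linescor}: Let $L_1,\ldots,L_l$ be the
nonmetrizable factors among the $L_j$, and suppose that
$K_1,\ldots,K_{l+1}$ are nonmetrizable. The product of the remaining
$L_j$ is a continuous image of the Cantor set $\Delta$. So
$C(K_1\times\cdots\times K_{l+1})$ embeds into
$C(L_1\times\cdots\times L_l\times\Delta)$. Passing to continuous
functions from $\Delta$ into these Banach spaces, and using
$\Delta^2\approx\Delta$, we find that
$C(\Delta\times K_1\times\cdots\times K_{l+1})$ embeds into
$C(L_1\times\cdots\times L_l\times\Delta)$. Since $\Delta$ is a
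compact line of infinite height, this contradicts
Proposition~\ref{mainlines}.$\qed$

\section{Remarks}

\begin{rem}\label{sharp}
No bound on the $M$-height in Theorems~\ref{ball} and \ref{lines} can
be independent of the distortion. Let
$X=\sigma_h(\omega_1)\times\Delta$ with $h\geq1$. This space has
infinite height and $X^{[h]}\neq\emptyset$. By \cite{Marc},
$C(\sigma_h(\omega_1)^{n+1})$ is isomorphic to $c_0(\omega_1)$, so
$C(X^{n+1})$ is isomorphic to the $c_0$-sum of $\omega_1$ copies of
$C(\Delta)$. This sum embeds into $C(L)$ for a line $L$ as at the end
of the proof of Lemma~\ref{derivative}. It also embeds into $C(B)$.
Indeed, the functions $x\mapsto\varphi(\max\{0,2x(\gamma)-1\})$, with
$\varphi\in C[0,1]$ and $\varphi(0)=0$, form a subspace containing
$C(\Delta)$ isometrically, and these subspaces are disjointly
supported for different $\gamma$.
\end{rem}

\begin{rem}
In Theorem~\ref{lines}, the hypothesis of infinite height cannot be
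relaxed to the hypothesis in Marde\v{s}i\'c's conjecture that the
factors are infinite. For any compact line $K$, the space
$C([0,\omega]\times K)$ is isomorphic to the $c_0$-sum of countably
many copies of $C(K)$, so it embeds into $C(L)$ for some compact line
$L$. Therefore $C([0,\omega]\times K^n)$ embeds into
$C(L\times K^{n-1})$.
\end{rem}

\begin{rem}
Corson compacta are stable under closed subspaces and continuous
images, and every nonempty open subset of $2^{\omega_1}$ contains a
copy of $2^{\omega_1}$, which is not Corson. So Theorem~\ref{pibase}
shows that $C(2^{\omega_1})$ does not embed into $C(Z)$ for any
Corson compact $Z$. This is known under additional axioms, and the
question whether it holds in ZFC is raised at the end of
\cite[Section~3]{Ple}.
\end{rem}

\begin{rem}
Our arguments do not decide whether $C(B(\kappa)^\omega)$ is
isomorphic to $C(A(\kappa)^\omega)$. Nor do they address the question
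from \cite{Kor} whether Corollary~\ref{linescor} has an analogue for
bounded linear surjections.
\end{rem}

\end{document}
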